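\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{corollary}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator\diver{div}
\DeclareMathOperator\Hess{Hess}
\DeclareMathOperator\sect{Sect}
\DeclareMathOperator\spt{spt}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diam{diam}

\begin{document}

\title[Prescribing the failure of the asymptotic Dirichlet problem]
{Prescribing the failure of the asymptotic Dirichlet problem for quasilinear
elliptic PDEs on Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

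\begin{abstract}
For every isotopy $(\Phi_t)_{t\ge0}$ of the $(n-1)$-sphere, $n\ge3$, we construct
a Cartan-Hadamard $n$-manifold with sectional curvatures $\le-1$ on which the
asymptotic Dirichlet problem with data $h$ is solvable exactly when $h\circ\Phi_t$
converges uniformly. One manifold serves for a whole class of equations, including
the minimal graph and $p$-Laplace equations. We deduce that the problem can fail
locally at every point at infinity, and we characterize the possible algebras of
solvable data and the possible sets of irregular points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we study how the asymptotic Dirichlet problem can fail, under the
curvature bound $\sect\le-1$, for the operators
\begin{equation}\label{Q}
Q[u]=\diver\bigl(\cA(\abs{\nabla u}^2)\nabla u\bigr).
\end{equation}
The main examples are the $p$-Laplacian and the operator of the minimal graph
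equation
\begin{equation}\label{min}
\diver\frac{\nabla u}{\sqrt{1+\abs{\nabla u}^2}}=0.
\end{equation}
Holopainen and Ripoll \cite[Theorem 1.1]{HR} found a $3$-dimensional
Cartan-Hadamard manifold with $\sect\le-1$ on which only constant boundary data
are attained, although non-constant bounded solutions exist. We obtain their
theorem as a special case of a result that prescribes the behavior of solutions at
infinity.

Let $M$ be a Cartan-Hadamard $n$-manifold, that is, a complete simply connected
Riemannian manifold with $\sect\le0$. We use geodesic polar coordinates
$(r,\omega)$, $\omega\in\Sph=\Sph^{n-1}$, about a point $o$. They identify the
sphere at infinity $M(\infty)$ with $\Sph$. In the cone topology of
$\bar M=M\cup M(\infty)$, convergence to $\xi\in\Sph$ means that $r\to\infty$ and
$\omega\to\xi$. Distances and $C^j$-norms on $\Sph$ refer to the round metric. We
call $h\in C(\Sph)$ \emph{solvable} for $Q$ if some $u\in C(\bar M)$ satisfies
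$Q[u]=0$ in $M$ and $u=h$ on $M(\infty)$.

Our operators are those of \cite{HR}. Thus $\cA\colon(0,\infty)\to(0,\infty)$ is
smooth, and for some $A_0>0$ and $p,\Gamma\ge1$ the function $a(s)=s\cA(s^2)$
satisfies
\begin{equation}\label{structure}
a(s)\le A_0s^{p-1},\qquad 0<\frac{sa'(s)}{a(s)}\le\Gamma,\qquad a(0+)=0.
\end{equation}
Equations and inequalities for $Q[u]$ are understood weakly, for continuous
$u\in W^{1,p}_{\rm loc}$. Subsolutions satisfy $Q[u]\ge0$ and supersolutions
$Q[u]\le0$. As in \cite{HR}, the existence statements require two more properties:
\begin{itemize}
\item[(A)] $M$ is exhausted by domains $\Omega_i\Subset M$ in which the Dirichlet
problem for $Q[u]=0$ can be solved for all continuous data;
\item[(B)] every locally uniformly bounded sequence of solutions has a subsequence
converging locally uniformly to a solution.
\end{itemize}
Both hold on every Cartan-Hadamard manifold for \eqref{min} and for the
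$p$-Laplacian, $1<p<\infty$; see \cite[Section 1]{HR}.

Throughout, $n\ge3$ and $b\colon[0,\infty)\to[1,\infty)$ is an arbitrary continuous
non-decreasing function. An \emph{isotopy} is a smooth path of diffeomorphisms of
$\Sph$. Our main result is the following.

\begin{Thm}\label{thm:main}
For every isotopy $(\Phi_t)_{t\ge0}$ there are a Cartan-Hadamard $n$-manifold $M$
with $\sect\le-b(r)^2$ and a continuous non-decreasing surjection
$t\colon[0,\infty)\to[0,\infty)$ such that the following hold for every $Q$
satisfying \eqref{structure}.
\begin{enumerate}
\item[(a)] If $h\in C(\Sph)$ is solvable, then $h\circ\Phi_t$ converges uniformly
as $t\to\infty$.
\item[(b)] If $Q$ has the properties (A) and (B), then for every $\vp\in C(\Sph)$
there is exactly one solution of $Q[u]=0$ on $M$ such that
\[
u\bigl(r,\Phi_{t(r)}(\omega)\bigr)\to\vp(\omega)
\quad\text{uniformly in $\omega$ as }r\to\infty.
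\]
In particular, the converse of (a) holds for such $Q$.
\end{enumerate}
\end{Thm}

So the Dirichlet problem is always solvable in a second compactification of $M$ by
a sphere, twisted by $\Phi_t$ relative to $\bar M$. A suitable twist gives a strong
form of nonsolvability.

\begin{Thm}\label{thm:strong}
The isotopy and the manifold in Theorem~\ref{thm:main} can be chosen so that the
following hold for every $Q$ satisfying \eqref{structure} and every $C\ge0$.
\begin{enumerate}
\item[(a)] If $U\subset\bar M$ is open, $u\in C(U)$, and $Q[u]\ge-Cb(r)$ in
$U\cap M$, then $u$ is locally constant on $U\cap M(\infty)$.
\item[(b)] If $u$ is bounded above and $Q[u]\ge-Cb(r)$ outside a compact set, then
\[
\limsup_{x\to\xi}u(x)=\limsup_{r(x)\to\infty}u(x)
\quad\text{for every }\xi\in M(\infty).
\]
For the minimal graph operator and $u\in C^2$, no bound on $u$ is needed.
\end{enumerate}
\end{Thm}

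For $n=3$ and $b\equiv1$ these theorems contain \cite[Theorems 1.1 and 2.1]{HR}.
There the conclusion of Theorem~\ref{thm:strong}(b) is obtained at one point $\xi$,
for bounded entire solutions of $Q[u]=0$. Applying the theorems to $\pm u$ and
using the maximum principle, we get the following.

\begin{corollary}
For every $n\ge3$ there is a Cartan-Hadamard $n$-manifold with $\sect\le-1$ on
which \eqref{min} has non-constant bounded entire solutions, but every entire
$C^2$-solution $u$, bounded or not, takes all values between $\inf u$ and $\sup u$
(exclusive) in every neighborhood of every point at infinity. Moreover, no graph of
bounded mean curvature attains non-constant continuous data on a connected open
part of $M(\infty)$.
\end{corollary}

Other isotopies give intermediate degrees of failure. Every closed subalgebra of
$C(\Sph)$ containing the constants has the form
$\pi^*C(X)=\{f\circ\pi\colon f\in C(X)\}$, where $\pi\colon\Sph\to X$ is a
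continuous surjection onto a compact metric space.

\begin{Thm}\label{thm:data}
For such a map $\pi$ the following are equivalent.
\begin{enumerate}
\item[(i)] All fibers of $\pi$ are connected.
\item[(ii)] On some Cartan-Hadamard $n$-manifold with $\sect\le-1$, the set of
solvable data equals $\pi^*C(X)$ for every $Q$ satisfying \eqref{structure}, (A),
and (B).
\item[(iii)] On some such manifold this holds for the Laplacian.
\end{enumerate}
\end{Thm}

Following Perron's method, an \emph{upper function} for $h\in C(\Sph)$ is a bounded
supersolution $w$ on $M$ with $\liminf_{x\to\xi}w(x)\ge h(\xi)$ for all
$\xi\in\Sph$. Put
\[
h^*(\xi)=\inf_w\,\limsup_{x\to\xi}w(x),
\]
the infimum being over all upper functions. We call $\xi$ \emph{$Q$-regular} if
$h^*(\xi)=h(\xi)$ for every $h$, and \emph{$Q$-irregular} otherwise.

\begin{Thm}\label{thm:irr}
On every Cartan-Hadamard $n$-manifold with $\sect\le-1$, and for every $Q$
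satisfying \eqref{structure}, the set of $Q$-irregular points is a countable union
of compact sets without one-point components. Conversely, every such subset of
$\Sph$ is the set of $Q$-irregular points, for all these $Q$ at once, of some
Cartan-Hadamard $n$-manifold with $\sect\le-1$.
\end{Thm}

For the Laplacian, all continuous data are solvable if the curvature is pinched
between negative constants, by the work of Anderson \cite{And}, Choi \cite{Choi},
and Sullivan \cite{Sul}; see also \cite{AS}. The lower curvature bound has since
been relaxed, for the Laplacian in \cite{Hsu,Ji} and for operators \eqref{Q} in
\cite{RT,CHR1,CHR2}, among other papers. Ancona \cite{Anc} and Borb\'ely
\cite{Bor} showed that it cannot be dropped. Ancona gave examples in which Brownian
motion tends to a single point at infinity, and examples in which it has no
limiting direction. Borb\'ely's example was adapted to the $p$-Laplacian in
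\cite{H} and to \eqref{Q} in \cite{HR}. The closest precedent for
Theorem~\ref{thm:main}(b) is due to Arnaudon, Thalmaier, and Ulsamer \cite{ATU}.
They showed that Brownian motion on Borb\'ely's manifold asymptotically follows the
integral curves of a vector field, and they described the Poisson boundary in terms
of these curves.

The basic mechanism below is Borb\'ely's: one direction is warped by a rapidly
growing convex function, whose gradient then dominates the equation. What is new is
a version of it that is localized in a chart of $\Sph$, has a prescribed velocity,
and can be repeated in different charts. To change charts we use a warping argument
in the spirit of Farrell and Jones \cite{FJ}. As in \cite{AS}, our barriers are
sums of an extension of the boundary function and a radial function. We do not
estimate the curvature from below. Nor do we decide whether $\sect\le-1$ always
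forces \eqref{min} to have a non-constant bounded entire solution; all our
manifolds have many.

\section{Main results}\label{sec:main}

In this section we reduce Theorems~\ref{thm:main} and~\ref{thm:strong} to the
existence of barriers. A vector field $V$ on $\Sph$ is \emph{elementary} if
$V=v\,\partial/\partial x_1$ for some chart $(U,x)$ and some non-negative
$v\in C_0^\infty(U)$. A path $(\Psi_t)_{t\ge0}$ of diffeomorphisms is
\emph{piecewise elementary} if there are times $0=t_0<t_1<\dots\to\infty$ and
elementary fields $V_k$ such that
\[
\Psi_{t_{k-1}+\tau(t_k-t_{k-1})}=\exp(\tau V_k)\circ\Psi_{t_{k-1}},
\qquad 0\le\tau\le1.
\]

\begin{Lem}\label{lem:approx}
For every isotopy $\Phi$ there is a piecewise elementary path $\Psi$ such that
$d(\Psi_t(\omega),\Phi_t(\omega))\to0$ and
$d(\Psi_t^{-1}(\omega),\Phi_t^{-1}(\omega))\to0$ uniformly as $t\to\infty$.
\end{Lem}

\begin{proof}
Every smooth vector field is a finite sum of elementary ones. To see this, use a
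partition of unity, write each coefficient as a difference of non-negative test
functions, and permute or reflect the coordinates. Now freeze the generator of
$\Phi$ on short time intervals and apply the Lie-Trotter product formula. It
follows that $\Phi_t\circ\Phi_j^{-1}$, $j\le t\le j+1$, can be approximated in any
$C^l$-norm, uniformly in $t$, by piecewise elementary paths starting at the
identity.

Starting from $\Psi_0=\Phi_0$, we can therefore define $\Psi$ successively on the
intervals $[j,j+1]$ so that $D_t=\Phi_t^{-1}\circ\Psi_t$ stays as close to $D_j$ in
$C^{j+1}$ as we wish. With small enough errors, $D_t$ converges in $C^\infty$ to a
diffeomorphism $D$, and
$(1+\operatorname{Lip}\Phi_t)\sup_\omega d(D_t(\omega),D(\omega))\to0$. The path
$\Psi_t\circ D^{-1}$ has the required properties.
\end{proof}

For a smooth function $\psi$ with $\nabla\psi\ne0$, put
$\nu=\nabla\psi/\abs{\nabla\psi}$ and
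\[
\cL_\gamma\psi=\Delta\psi+(\gamma-1)\Hess\psi(\nu,\nu).
\]
Writing $s=\abs{\nabla\psi}$, we have
\begin{equation}\label{QL}
Q[\psi]=\frac{a(s)}{s}\,\cL_\gamma\psi,\qquad
\gamma=\frac{sa'(s)}{a(s)}\in(0,\Gamma].
\end{equation}
Given an integer $k\ge1$, we say that $\psi$ is a \emph{$k$-barrier} at a point if
$\nabla\psi\neq0$ and
\begin{equation}\label{barrier}
\cL_\gamma\psi\le-k\,b(r)\max\bigl\{\abs{\nabla\psi},\abs{\nabla\psi}^{-k}\bigr\}
\quad\text{for all }0\le\gamma\le k
\end{equation}
there. This condition gets stronger as $k$ grows. Since
$a(s)\ge a(1)\min\{1,s^\Gamma\}$, a $k$-barrier with $k\ge\Gamma$ satisfies
\begin{equation}\label{Qbarrier}
Q[\psi]\le-k\,a(1)\,b(r).
\end{equation}
The next theorem is proved in Sections~\ref{sec:first}--\ref{sec:final}.

\begin{Thm}\label{thm:barrier}
Let $\Psi$ be piecewise elementary and let $N\colon[0,\infty)\to[1,\infty)$ be
non-decreasing. There exist a Cartan-Hadamard $n$-manifold with $\sect\le-b(r)^2$,
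a non-decreasing $1$-Lipschitz surjection $t\colon[0,\infty)\to[0,\infty)$, a
smooth function $\eta(r)>0$ decreasing to $0$, and radii $R_k$ with the following
property. For all $\vp\in C^\infty(\Sph)$ and $c\ge0$ the function
\[
\psi_{\vp,c}(r,\omega)=\vp\bigl(\Psi_{t(r)}^{-1}(\omega)\bigr)+\eta(r)+ce^{-r}
\]
is smooth for $r>0$, and it is a $k$-barrier wherever $r\ge R_k$ and
$N(t(r))\ge\norm{\vp}_{C^2}$.
\end{Thm}

We need two standard consequences of the strict monotonicity of
$X\mapsto\cA(\abs X^2)X$. The first is the \emph{comparison principle}: if
$D\Subset M$ is open, $u,w\in C(\bar D)$, $Q[u]\ge f\ge Q[w]$ in $D$ with $f$
bounded, and $u\le w$ on $\partial D$, then $u\le w$ in $D$. It follows by testing
with $(u-w-\epsilon)_+$. The second is that the minimum of two supersolutions
$w_1,w_2$ is a supersolution. Here one multiplies a test function by
$\min\{1,(w_2-w_1)_+/\epsilon\}$ in the inequality for $w_1$ and by the
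complementary factor in that for $w_2$, adds, and lets $\epsilon\to0$.

\begin{Lem}\label{lem:tube}
Let $M$ be as in Theorem~\ref{thm:barrier}. For each $Q$ and $C\ge0$ there is $R_0$
such that the following holds. Let $R_0\le R<R'$, let $W\subset\Sph$ be open, and
put
\[
T=\bigl\{(r,\Psi_{t(r)}(\omega))\colon R<r<R',\ \omega\in W\bigr\}.
\]
Let $c\ge0$, and let $\vp\ge0$ be smooth, with $\vp\ge c$ outside $W$ and
$\norm\vp_{C^2}\le N(t(R))$. Suppose that $u\in C(\bar T)$ satisfies
$Q[u]\ge-Cb(r)$ and $u\le u_0+c$ in $T$, and $u\le u_0$ on $\bar T\cap\{r=R'\}$,
where $u_0\in\R$. Then
\[
u\bigl(r,\Psi_{t(r)}(\omega)\bigr)\le u_0+\vp(\omega)+\eta(r)+ce^{R-r}
\qquad(R\le r\le R',\ \omega\in W).
\]
\end{Lem}

\begin{proof}
Take $R_0=R_k$ with $k\ge\max\{\Gamma,C/a(1)\}$. The inequality holds on
$\partial T$, so \eqref{Qbarrier} and the comparison principle give it in $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:barrier}]
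Take $\Psi$ from Lemma~\ref{lem:approx}. Let $\cR\subset\Sph\times\Sph$ consist of
all limits of sequences
\begin{equation}\label{pairs}
\bigl(\Psi_{s_j}(\omega_j),\Psi_{s_j'}(\omega_j)\bigr),\qquad
s_j\le s_j',\quad s_j\to\infty.
\end{equation}
Replacing $\Psi$ by $\Phi$ does not change $\cR$. By separability, there is a
single sequence \eqref{pairs}, with $s_j\ge2j$, that has every point of $\cR$ as a
subsequential limit. Choose open sets $W_j\ni\omega_j$ with
$\diam\Psi_{s_j'}(W_j)\le1/j$, and smooth $\vp_j\ge0$ with $\vp_j(\omega_j)=0$ and
$\vp_j\ge j$ outside $W_j$. Choose $N$ with $N(j)\ge j+\norm{\vp_j}_{C^2}$, and let
$M$ be given by Theorem~\ref{thm:barrier}.

We claim that every bounded subsolution $u$ on $M$ satisfies
\begin{equation}\label{propagate}
\liminf_{x\to\xi}u(x)\le\limsup_{x\to\xi'}u(x)
\quad\text{for all }(\xi,\xi')\in\cR.
\end{equation}
Pick $r_j\le r_j'$ with $t(r_j)=s_j$ and $t(r_j')=s_j'$. Then
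$r_j-j\ge t(r_j-j)\ge j$. For large $j$, Lemma~\ref{lem:tube} applies with
$R=r_j-j$, $R'=r_j'$, and $c=j$. It gives
\[
u\bigl(r_j,\Psi_{s_j}(\omega_j)\bigr)\le
\sup_{\omega\in W_j}u\bigl(r_j',\Psi_{s_j'}(\omega)\bigr)+\eta(r_j)+je^{-j},
\]
which proves \eqref{propagate}. If $h$ is solvable with solution $u$, we apply
\eqref{propagate} to $\pm u$ and obtain $h(\xi)=h(\xi')$ for all
$(\xi,\xi')\in\cR$. By compactness, this means that $h\circ\Phi_t$ is uniformly
Cauchy. Thus (a) holds.

For (b), write $\tilde\vp(r,\omega)=\vp(\Phi_{t(r)}^{-1}(\omega))$. If $\vp$ is
smooth, choose $R$ so that all $\psi_{\vp,c}$ are supersolutions for $r\ge R$. Then
choose $c$ so that $\psi_{\vp,c}>\max\vp$ for $r=R$. Put
$w_\vp=\min\{\max\vp,\psi_{\vp,c}\}$ for $r\ge R$, and $w_\vp=\max\vp$ for $r\le R$.
Then
\begin{equation}\label{wphi}
w_\vp\text{ is a bounded supersolution on $M$, and }
w_\vp-\tilde\vp\to0\text{ as }r\to\infty.
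\end{equation}
Now let $\vp$ be continuous, and for large $i$ let $u_i$ be the solution in
$\Omega_i$ with boundary values $\tilde\vp$. If $\vp_0$ is smooth and
$\abs{\vp-\vp_0}\le\epsilon$, comparison gives
\[
-w_{-\vp_0}-2\epsilon\le u_i\le w_{\vp_0}+2\epsilon\quad\text{in }\Omega_i
\]
for large $i$. By (B) and a diagonal argument, a subsequence converges to a
solution $u$ on $M$. It obeys the same bounds for every $\epsilon$, so
$u-\tilde\vp\to0$ uniformly as $r\to\infty$. Uniqueness follows from comparison.
Finally, if $h\circ\Phi_t\to\vp$ uniformly, then $u(r,\cdot)\to h$ uniformly, so
$h$ is solvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong} assuming Theorem~\ref{thm:barrier}]
Let $H^\pm$ be opposite closed hemispheres, and let $W^\pm\supset H^\pm$ be
slightly larger open caps. We choose $\Phi$ with the following property.
\begin{itemize}
\item[$(*)$] For each sign, each path $\alpha\colon[0,1]\to\Sph$, and each $j$,
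there are times $2j\le s\le s'$ such that $\Phi_t(W^\pm)$ lies within distance
$1/j$ of $\alpha([0,1])$ for $s-j\le t\le s'$, of $\alpha(0)$ for $t=s$, and of
$\alpha(1)$ for $t=s'$.
\end{itemize}
It is enough to treat a countable dense family of smooth paths. This gives
countably many tasks, which we perform in turn. The current image of $W^\pm$ omits
an open set, so a flow of M\"obius maps shrinks it into a small ball. We rotate
this ball to $\alpha(0)$, wait, and then move it along $\alpha$ by rotations.

Let $\Psi$, $N$, and $M$ be as in the previous proof. Then $\Psi$ also satisfies
$(*)$. Given a sign and $\alpha$, let $r_j\le r_j'$ now denote radii at which
$t(r)$ takes the values $s,s'$ supplied by $(*)$ for $\Psi$.

(a) Let $\alpha$ be a path in $U\cap M(\infty)$. Let $K\subset U$ be a compact
neighborhood of its image in $\bar M$, and let $c$ be the oscillation of $u$ on
$K$. Fix a smooth $\vp\ge0$ that vanishes on $H^+$ and equals $c$ outside $W^+$.
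For large $j$, the tube over $W^+$ with $R=r_j-j$ and $R'=r_j'$ lies in $K$. Apply
Lemma~\ref{lem:tube} at $r=r_j$ and $\omega\in H^+$, with $u_0$ the maximum of $u$
on the outer end of the tube. Letting $j\to\infty$ gives
$u(\alpha(0))\le u(\alpha(1))$. Reversing $\alpha$ gives equality.

(b) Let $u_0>\limsup_{x\to\xi}u(x)$ be real; if there is no such number, there is
nothing to prove. Put $c=(\sup u-u_0)_+$ and $\alpha\equiv\xi$. For either sign,
choose $\vp$ as above. Apply Lemma~\ref{lem:tube} with a large fixed $R$ and with
$R'=r_j'\to\infty$. Since $H^+\cup H^-=\Sph$, we get $u\le u_0+\eta(r)+ce^{R-r}$ on
$\{r\ge R\}$, as required.

For the minimal graph operator and unbounded $u$ we use the classical device of a
barrier with vertical tangent, cf.\ \cite{Ser}. Choose $\vp$ as above with $c=1$,
and put $\psi=\psi_{\vp,e^R}$. Here $R$ is so large that $\psi$ is a $k$-barrier
for $r\ge R$, with $k>4C$. Let $G(s)=2-2\sqrt{1-s}$, so that $G'\ge1$ and
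$G''=(G')^3/2$ on $[0,1)$. Where $\psi<1$, formula \eqref{QL} with
$\gamma=(1+(G')^2\abs{\nabla\psi}^2)^{-1}$ and \eqref{barrier} give
\[
Q[G(\psi)]=\sqrt\gamma\,\bigl(G'\cL_\gamma\psi+\gamma G''\abs{\nabla\psi}^2\bigr)
\le\sqrt\gamma\,G'\bigl(\cL_\gamma\psi+\tfrac12\bigr)
\le\frac{\cL_\gamma\psi}{2(1+\abs{\nabla\psi})}\le-\frac{k\,b(r)}4.
\]
Consider the maximum of $u-G(\psi)$ on the compact set
$\{R\le r\le r_j',\ \psi\le1\}$. This set lies in the closed tube over $W^\pm$ and
misses $\{r=R\}$. A maximum point with $r<r_j'$ cannot have $\psi=1$, because
$\nabla\psi\ne0$ and $G'(1-)=\infty$. It cannot have $\psi<1$ either, because there
$Q[u]>Q[G(\psi)]$. So the maximum is attained where $r=r_j'$, and it is at most
$u_0$ for large $j$. Using both signs, we conclude that
$u\le u_0+G(\eta(r)+e^{R-r})$ for all large $r$.
\end{proof}

\section{Construction of $M$: First step}\label{sec:first}

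Put $m=n-1\ge2$. We consider metrics $dr^2+\sigma_r$, where $\sigma_r$ is a smooth
family of metrics on $\Sph$. The level sets of $r$ have shape operator
$A=\frac12\sigma_r^{-1}\partial_r\sigma_r$, and $\Delta r=\tr A$. We call the
metric \emph{admissible} if $A\ge b(r)$ and $\sect\le-b(r)^2$. The gradient and
Hessian of $\sigma_r$ are denoted by $\nabla^\sigma$ and $\Hess^\sigma$. For a
function $f$ and vectors $X,Y$ tangent to $\Sph$,
\begin{equation}\label{hess}
\begin{gathered}
\Hess f(\partial_r,\partial_r)=f_{rr},\qquad
\Hess f(\partial_r,X)=Xf_r-(AX)f,\\
\Hess f(X,Y)=\Hess^\sigma f(X,Y)+f_r\langle AX,Y\rangle.
\end{gathered}
\end{equation}
For an admissible metric we define, using operator norms,
\[
[f]=\abs{\nabla f}+
\frac{\abs{f_{rr}}+\abs{\nabla^\sigma f_r}+\norm{\Hess^\sigma f}}{\Delta r}.
\]
Since $\norm A\le\Delta r$, the formulas \eqref{hess} imply
\begin{equation}\label{hessbound}
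\norm{\Hess f}\le2[f]\,\Delta r.
\end{equation}

The manifold will be built by two operations. The first, \emph{stretching},
replaces $\sigma_r$ by $e^{2\chi(r)}\sigma_r$, where $\chi,\chi',\chi''\ge0$.

\begin{Lem}\label{lem:stretch}
(a) Stretching an admissible metric preserves admissibility, does not decrease
$\Delta r$, and does not increase $[f]$ for any $f$.

(b) Any metric $dr^2+\sigma_r$ over a compact $r$-interval becomes admissible after
stretching if $\chi$ and $\chi'$ are large enough. At the same time $\Delta r$
becomes arbitrarily large, and $[f]$ becomes arbitrarily small, uniformly for
$r$-independent $f$ in a bounded subset of $C^2(\Sph)$.
\end{Lem}

\begin{proof}
Stretching replaces $A$ by $A+\chi'$. It multiplies norms of tangential gradients
by $e^{-\chi}$ and $\norm{\Hess^\sigma f}$ by $e^{-2\chi}$. It remains to consider
the curvature.

Every plane $P$ is spanned by $\cos\alpha\,\partial_r+\sin\alpha\,e^{-\chi}X$ and
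$e^{-\chi}Y$, with $X,Y$ orthonormal for $\sigma_r$. Let $A_P$ be the restriction
of the old second fundamental form to the span of $X$ and $Y$. The curvature tensor
has radial component $-\langle(\partial_rA+A^2)Y,Y\rangle$, tangential component
$\sect_{\sigma_r}(X,Y)-\det A_P$, and mixed component
$\pm\langle(\nabla^\sigma_XA)Y-(\nabla^\sigma_YA)X,Y\rangle$. Stretching multiplies
the last one, evaluated on unit vectors, by $e^{-\chi}$. Hence the new curvature of
$P$ is
\begin{multline*}
(\cos^2\alpha+e^{-2\chi}\sin^2\alpha)\sect(P)-(1-e^{-2\chi})\sin^2\alpha\,\det A_P\\
-\chi'\bigl(2\cos^2\alpha\,\langle AY,Y\rangle+\sin^2\alpha\,\tr A_P\bigr)
-\chi''\cos^2\alpha-(\chi')^2.
\end{multline*}
In case (a) the first line is at most $-b^2$ and the second is non-positive. In
case (b) the whole expression is at most $C+C\chi'-(\chi')^2$, with $C$ independent
of $\chi$.
\end{proof}

The second operation, \emph{shearing}, is associated with an elementary field
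$V=v\,\partial/\partial x_1$ in a chart $(U,x)$. After rescaling and translating
the coordinates, we may assume that $0\le v\le1$ and that $x_1\ge1$ on $\spt v$.
After shrinking $U$, we may fix a metric $\bar\sigma$ on $\Sph$ equal to
$\abs{dx}^2$ on $U$. We extend $v$ by zero. Given $R>0$, $L\ge3$, and
$\mu,\lambda\ge1$, put
\[
y=e^{-\mu(r-R)},\qquad (z,\theta)=\mu Lx\in\R^{m-1}\times\R,\qquad
\hat v(z,\theta)=v(x).
\]
The first and second derivatives of $\hat v$ are $O(1/\mu)$. Fix a smooth convex
function $J$ with $J=0$ on $(-\infty,0]$ and $J'>0$ on $(0,\infty)$. Note that
$J(s)\le sJ'(s)$. For $\zeta\in\R^{m-1}$ define
\begin{equation}\label{g}
\ell_\zeta=\frac{\hat v(\zeta,\theta)^2-\abs{z-\zeta}^2-y^2}{y},\qquad
g=\frac1y+\int_{\R^{m-1}}e^{\lambda\zeta_1}J(\ell_\zeta)\,d\zeta.
\end{equation}
The \emph{shear metric} on $[R,R+L+1]\times\Sph$ is given by
\begin{equation}\label{shear}
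\sigma_r=L^2\Bigl(y^{-2}\sum_{i<m}dx_i^2+g^2dx_m^2\Bigr)\ \text{ on }U,\qquad
\sigma_r=L^2y^{-2}\bar\sigma\ \text{ outside }U.
\end{equation}
The integral in \eqref{g} vanishes unless $y<1$ and $x$ is within distance
$1/(\mu L)$ of $\spt v$. So for large $\mu$ the metric is smooth, and it continues
smoothly to $r\le R$ by $\sigma_r=L^2y^{-2}\bar\sigma$. Set
\[
\kappa=-\frac{y\,g_y}{g},\qquad \beta=\frac{y^2g_z}{\kappa g}\in\R^{m-1},
\]
with $\kappa=1$ and $\beta=0$ outside $U$. We write $\partial_i$ for
$\partial/\partial x_i$.

\begin{Lem}\label{lem:shear}
Let $V,R,L$, and $0<\delta<1$ be given. The following hold if $\mu$ is large
enough.

(a) For every $\lambda$ the shear metric is admissible, and
\[
\kappa\ge1,\quad \Delta r=\mu(m-1+\kappa),\quad \abs\beta\le v+\delta,\quad
\abs{\partial_mg}\le C\kappa g/y^2,
\]
where $C$ depends only on $v$.

(b) On the compact set $Z=\{R+1\le r\le R+L,\ v\ge\delta\}$ we have $g\to\infty$
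and $\kappa\to\infty$ uniformly as $\lambda\to\infty$. Moreover,
$\abs{\beta-(v,0,\dots,0)}\le\delta$ on $Z$ for large $\lambda$.
\end{Lem}

\begin{proof}
(a) Over $U$ the metric is $\mu^{-2}(ds_H^2+g^2d\theta^2)$, where
$ds_H^2=y^{-2}(dy^2+\abs{dz}^2)$ is the hyperbolic metric. The slices
$\theta=\text{const}$ are totally geodesic, so by the Codazzi equation the
curvature components with exactly one normal entry vanish. Let $X,Y$ be orthonormal
for $ds_H^2$. The plane spanned by
$\cos\alpha\,X+\sin\alpha\,g^{-1}\partial_\theta$ and $Y$ then has curvature
\[
-\mu^2\bigl(\cos^2\alpha+\sin^2\alpha\,g^{-1}\Hess^Hg(Y,Y)\bigr),
\]
where the Hessian is taken with $\theta$ fixed. The functions $1/y$, $z_i/y$, and
$(\abs z^2+y^2)/y$ are linear functions in the hyperboloid model. Hence they, and
their linear combinations $\ell_\zeta$, satisfy $\Hess^H\ell=\ell\,ds_H^2$. It
follows that
\[
\Hess^HJ(\ell_\zeta)\ge\ell_\zeta J'(\ell_\zeta)\,ds_H^2\ge J(\ell_\zeta)\,ds_H^2.
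\]
Thus $\Hess^Hg\ge g\,ds_H^2$, and $\sect\le-\mu^2$ over $U$. Elsewhere
$\sect\le\max\abs{\sect_{\bar\sigma}}-\mu^2$.

Next, $-y\,\partial_y\ell_\zeta=\ell_\zeta+2y$. In terms of the positive measure
$d\mathfrak m=e^{\lambda\zeta_1}J'(\ell_\zeta)(\ell_\zeta+2y)\,d\zeta$ we therefore
have
\begin{equation}\label{averages}
\begin{gathered}
\kappa g=\frac1y+\int d\mathfrak m,\qquad
\beta=\frac1{\kappa g}\int\frac{2y(\zeta-z)}{\ell_\zeta+2y}\,d\mathfrak m,\\
\frac1\kappa\le\frac1{\kappa g}
\Bigl(\frac1y+\int\frac{\ell_\zeta}{\ell_\zeta+2y}\,d\mathfrak m\Bigr)\le1.
\end{gathered}
\end{equation}
The shape operator has eigenvalue $\mu\kappa$ in the direction $\partial_m$, and
its other eigenvalues equal $\mu$. This gives the formula for $\Delta r$, and
admissibility for large $\mu$. Where $\ell_\zeta>0$ we have
$\abs{\zeta-z}\le\hat v(\zeta,\theta)\le1$, and hence
$\abs{\zeta-z}\le v(x)+O(1/\mu)$. This bounds $\beta$. There we also have
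$\abs{\partial_m\ell_\zeta}\le C/y\le C(\ell_\zeta+2y)/y^2$, which bounds
$\partial_mg$.

(b) For large $\mu$ the function $\zeta\mapsto\ell_\zeta$ is strictly concave, and
$y\le e^{-\mu}<\delta$ on $Z$. So at each point of $Z$ the set
$\{\zeta\colon\ell_\zeta\ge0\}$ is a strictly convex body with $z$ in its interior.
The coordinate $\zeta_1$ has a unique maximum point $\zeta^*$ on this body. We have
$\zeta_1^*>z_1>0$ and $\ell_{\zeta^*}=0$, and the Lagrange condition gives
$\zeta_i^*-z_i=O(1/\mu)$ for $i\ge2$. Since $\abs{\zeta^*-z}=v(x)+O(y+1/\mu)$, we
obtain
\[
\abs{\zeta^*-z-(v,0,\dots,0)}\le\delta/2\quad\text{on $Z$ for large $\mu$.}
\]

Fix such a $\mu$. Let $\lambda_j\to\infty$, and consider points of $Z$ converging
to a point with maximizer $\zeta^*$. Let $O$ be a neighborhood of $\zeta^*$. There
is $\epsilon\in(0,\zeta_1^*)$ such that, for large $j$, we have
$\zeta_1\le\zeta_1^*-2\epsilon$ on $\spt\mathfrak m\setminus O$. On the other hand,
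there is a fixed ball on which $\zeta_1\ge\zeta_1^*-\epsilon$ and $\ell_\zeta$ has
a positive lower bound for large $j$. Hence $g\to\infty$ and
$\int d\mathfrak m\to\infty$, and the normalized measures $\mathfrak m$ converge to
the Dirac mass at $\zeta^*$. By \eqref{averages}, $1/\kappa\to0$ and
$\beta\to\zeta^*-z$. As $Z$ is compact, this proves (b).
\end{proof}

\section{The operator $Q$ for functions $\psi_{\vp,c}$}\label{sec:Q}

We verify \eqref{barrier} for functions $\psi=f+\rho(r)$, where $f$ is smooth and
\begin{equation}\label{rho}
q:=-\rho'\ge\ve,\qquad\abs{\rho''}\le q.
\end{equation}
There are two cases. In the first, the radial term dominates.

\begin{Lem}\label{lem:radial}
Let $0<\ve\le1$. Suppose that \eqref{rho} and
\begin{equation}\label{tame}
[f]\le\frac{\ve}{8(n+k)},\qquad \Delta r\ge8k\,b(r)\,(2/\ve)^{k+1}
\end{equation}
hold at a point of an admissible metric. Then $\psi$ is a $k$-barrier there.
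\end{Lem}

\begin{proof}
We have $q/2\le\abs{\nabla\psi}\le2q$, and the tangential part of $\nu$ has length
at most $1/2$. Write $\cL_\gamma\psi=\tr(\Pi\Hess\psi)$ with
$\Pi=I+(\gamma-1)\nu\otimes\nu$. For $0\le\gamma\le k$ we have $0\le\Pi\le k$,
$\tr\Pi\le n+k$, and
\[
\tr(\Pi\Hess r)\ge\Delta r-\Hess r(\nu,\nu)\ge\tfrac34\Delta r.
\]
Since $\Hess\psi=\Hess f-q\Hess r+\rho''dr^2$, the bound \eqref{hessbound} gives
\[
\cL_\gamma\psi\le\tfrac14q\Delta r-\tfrac34q\Delta r+kq\le-\tfrac14q\Delta r
\le-k\,b(r)\max\{2q,(q/2)^{-k}\}.\qedhere
\]
\end{proof}

In the second case, $f$ is transported by $V$ across a shear. Choose a smooth
function $\tau\colon[R,R+L+1]\to[0,1]$ that increases from $0$ to $1$, is constant
near both ends, and satisfies
\[
0\le\tau'\le1/L,\qquad\abs{\tau''}\le2/L,\qquad
\tau'=1/L\ \text{ on }[R+1,R+L].
\]

\begin{Lem}\label{lem:transport}
Given $V$, $k$, and $C_0$, there is a constant $C_1$ with the following property.
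Let $R>0$, $L\ge\max\{3,C_1\}$, and $0<\delta<1$. Put
\[
\ve=C_1\delta/L\ \text{ on }[R+1,R+L],\qquad
\ve=C_1/L\ \text{ on the rest of }[R,R+L+1].
\]
Choose first $\mu$ and then $\lambda$ large enough. Then for all smooth $F$ on
$[0,1]\times\Sph$ with $F_\tau+VF=0$ and $\norm F_{C^2}\le C_0$, the function
$f(r,\omega)=F(\tau(r),\omega)$ has these properties in the shear metric:
\begin{enumerate}
\item[(a)] \eqref{tame} holds outside $Z$;
\item[(b)] $f+\rho$ is a $k$-barrier on $Z$ for every $\rho$ satisfying \eqref{rho}.
\end{enumerate}
\end{Lem}

\begin{proof}
The constants $C$, and those implied by $O(\cdot)$, depend only on $C_0$ and on $V$
with its chart and $\bar\sigma$. We take $\mu\ge1/\delta$. Since $g\ge1/y\ge1$ and
$f_r=-\tau'Vf$,
\[
\abs{\nabla^\sigma f}+\abs{\nabla^\sigma f_r}\le Cy/L,\qquad
\abs{f_r}\le Cv/L,\qquad\abs{f_{rr}}\le C/L.
\]
Outside $U$ we have $\norm{\Hess^\sigma f}\le C/L^2$. Over $U$ we use the
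orthonormal frame $E_i=(y/L)\partial_i$ for $i<m$, and $E_m=(Lg)^{-1}\partial_m$.
The only non-zero Christoffel symbols of $\sigma_r$ are
\[
\Gamma^m_{im}=\frac{\partial_ig}g=\frac{\mu L\kappa\beta_i}{y^2},\qquad
\Gamma^i_{mm}=-y^2g\,\partial_ig,\qquad\Gamma^m_{mm}=\frac{\partial_mg}g.
\]
With Lemma~\ref{lem:shear}(a), this gives for $i,j<m$
\begin{equation}\label{entries}
\begin{aligned}
\Hess^\sigma f(E_i,E_j)&=O(L^{-2}),\\
\Hess^\sigma f(E_i,E_m)&=-\frac{\mu\kappa}{L}\,\frac{\beta_i\,\partial_mf}{yg}
+O(L^{-2}),\\
\Hess^\sigma f(E_m,E_m)&=\frac{\mu\kappa}{L}\sum_{i<m}\beta_i\,\partial_if
+O(\kappa L^{-2}).
\end{aligned}
\end{equation}
As $\Delta r\ge\mu\kappa$, we conclude that $[f]\le C(v+\delta+y)/L$ everywhere.
This is at most $3C/L$. On $[R+1,R+L]\times\Sph$ we have $y\le e^{-\mu}\le\delta$,
so there it is at most $3C\delta/L$ outside $Z$. Hence the first inequality in
\eqref{tame} holds outside $Z$ if $C_1\ge24(n+k)C$. The second holds for large
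$\mu$. This proves (a) for every $\lambda$.

Now fix $\mu$, and let $\psi=f+\rho$. On $Z$ we have $f_r=-v\,\partial_1f/L$. By
Lemma~\ref{lem:shear}(b), this term nearly cancels the main term in the last line
of \eqref{entries}. Indeed, for large $\lambda$,
\begin{align*}
\Hess\psi(E_m,E_m)&=\Hess^\sigma f(E_m,E_m)+\mu\kappa(f_r-q)\\
&=\mu\kappa\bigl(O(\delta/L)-q\bigr)\le-\tfrac12\mu\kappa q,
\end{align*}
provided that $C_1$ was taken large enough.

Let $C'$ denote constants that may depend on $L,\delta,\mu$ as well, but not on
$\lambda$, $F$, or $\rho$. By \eqref{hess}, \eqref{rho}, and \eqref{entries}, all
other entries of $\Hess\psi$ in the frame $\partial_r,E_1,\dots,E_m$ are bounded by
$C'q(1+\kappa/g)$. The field $\partial_r+V/L$ has length at most $C'$, and
$(\partial_r+V/L)\psi=-q$. Therefore $q/C'\le\abs{\nabla\psi}\le C'q$ and
$\abs{\langle\nu,E_m\rangle}\le C'/g$. Since $g,\kappa\to\infty$ uniformly on $Z$,
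for large $\lambda$ and $0\le\gamma\le k$ we obtain
\[
\cL_\gamma\psi\le-\tfrac14\mu\kappa q+C'q(1+\kappa/g)\le-\tfrac18\mu\kappa q.
\]
The right side of \eqref{barrier} is at least $-C'q$, because $q\ge\ve$. So (b)
holds for large $\lambda$.
\end{proof}

\section{Construction of $M$: Final step}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
We start with the ball of radius $R_1=2$ and constant curvature $-b(2)^2$. It is
admissible, and we put $t(r)=0$ on it. Suppose that an admissible metric is defined
for $r\le R_k$, where $R_k$ is an integer, and that $t(R_k)=t_{k-1}$. Let
$\bar\sigma$ be the metric attached to $V=V_k$ in Section~\ref{sec:first}. The
functions
\begin{equation}\label{family}
F(\tau,\omega)=\vp\bigl(\Psi_{t_{k-1}}^{-1}(\exp(-\tau V_k)(\omega))\bigr),
\qquad\vp\in C^\infty(\Sph),\ \norm\vp_{C^2}\le N(t_k),
\end{equation}
satisfy $F_\tau+V_kF=0$ and have a common $C^2$-bound $C_0$. We extend the metric
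in three stages. Put $R=R_k+1$.

First extend $\sigma_r$ smoothly to $[R_k,R]$ in any way such that
$\sigma_r=\bar\sigma$ near $r=R$. Stretch with a function $\chi$ that vanishes for
$r\le R_k-1/2$ and is affine on $[R_k,R]$, with large values and large slope there.
By Lemma~\ref{lem:stretch}, we can arrange that the result is admissible and that
\eqref{tame} holds on $[R_k,R]$ with $\ve=2^{-k}$, for all $f=F(0,\cdot)$ from
\eqref{family}. Near $r=R$ we now have $\sigma_r=L_0^2e^{2\mu_0(r-R)}\bar\sigma$
for some $L_0,\mu_0>0$.

Next take $C_1$ from Lemma~\ref{lem:transport}. Choose an integer
$L>\max\{3,L_0,t_k-t_{k-1}\}$ and $\delta\in(0,1)$ with
\[
C_1(2/L+\delta)\le2^{-k}.
\]
Choose $\mu>\mu_0+\log(L/L_0)$, and then $\lambda$, as in Lemmas~\ref{lem:shear}
and~\ref{lem:transport}. The affine function $\log(L/L_0)+(\mu-\mu_0)(r-R)$ has its
zero in $(R_k,R)$. Stretch once more, with $\chi$ a convex smoothing of its
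positive part near that zero. Then $\sigma_r=L^2e^{2\mu(r-R)}\bar\sigma$ near
$r=R$.

Finally attach the shear metric \eqref{shear} on $[R,R_{k+1}]$, where
$R_{k+1}=R+L+1$, and define $\ve$ there as in Lemma~\ref{lem:transport}. Put
\[
t(r)=t_{k-1}\ \text{ on }[R_k,R],\qquad
t(r)=t_{k-1}+(t_k-t_{k-1})\tau(r)\ \text{ on }[R,R_{k+1}].
\]

This step changes the earlier metric only by stretching it on $[R_k-1/2,R_k]$. That
region misses the set $Z$ of the previous shear. By Lemma~\ref{lem:stretch}(a), no
stretching destroys admissibility or an inequality \eqref{tame} already obtained.
The induction therefore produces a smooth metric $dr^2+\sigma_r$ on $\R^n$ with
$\sect\le-b(r)^2$. The coordinates $(r,\omega)$ are geodesic polar coordinates, so
the metric is complete and $M$ is a Cartan-Hadamard manifold. The function $t(r)$
is $1$-Lipschitz and onto. The map $(r,\omega)\mapsto\Psi_{t(r)}^{-1}(\omega)$ is
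smooth because $\tau$ is constant near the ends of each shear.

The function $\ve$ has a constant value $\ve_i$ on each interval $(i,i+1)$,
$i\ge2$, and $\sum_i\ve_i\le2\sum_k2^{-k}<\infty$. Define
\[
q_0(r)=\sum_{i\ge2}\frac{2\ve_i}{\cosh(r-i)},\qquad
\eta(r)=\int_r^\infty q_0(s)\,ds.
\]
Then $q_0\ge\ve_i$ on $[i,i+1]$ and $\abs{q_0'}\le q_0$. Hence $\rho=\eta+ce^{-r}$
satisfies \eqref{rho} for all $c\ge0$. Suppose that $R_j\le r\le R_{j+1}$ and
$\norm\vp_{C^2}\le N(t(r))$. Then $\norm\vp_{C^2}\le N(t_j)$, so
Lemmas~\ref{lem:radial} and~\ref{lem:transport} show that $\psi_{\vp,c}$ is a
$j$-barrier there. It is thus a $k$-barrier for every $k\le j$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:strong}.

\section{Construction of isotopies: Solvable data}\label{sec:data}

\begin{proof}[Proof of Theorem~\ref{thm:data}]
Assume (i). Choose pairs $(\xi_j,\xi_j')$ with $\pi(\xi_j)=\pi(\xi_j')$ so that
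every pair of points in a common fiber is a subsequential limit. Let $O_j$ be the
component of $\pi^{-1}(B(\pi(\xi_j),2^{-j}))$ containing $\xi_j$. It is open, and
by (i) it contains $\xi_j'$. So there is an isotopy $\Theta_t$, $j-1\le t\le j$,
that starts at the identity, is supported in $O_j$, and takes $\xi_j$ to $\xi_j'$.
We take it stationary near both ends. Put $\Phi_0=\mathrm{id}$ and
$\Phi_t=\Theta_t\circ\Phi_{j-1}$ on $[j-1,j]$.

On this interval $\pi\circ\Phi_t$ varies by at most $2^{1-j}$. Hence
$f\circ\pi\circ\Phi_t$ converges uniformly for every $f\in C(X)$. Conversely, if
$h\circ\Phi_t$ converges uniformly, then $h(\xi_j)-h(\xi_j')\to0$. So $h$ is
constant on the fibers and belongs to $\pi^*C(X)$. Theorem~\ref{thm:main} now gives
(ii), and (ii) clearly implies (iii).

Assume (iii), and suppose that some fiber is disconnected. Cover it by open sets
$O_1,O_2$ with disjoint closures, both of which meet it. There is $h\in\pi^*C(X)$,
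$0\le h\le1$, that equals $1$ on the fiber and vanishes outside $O_1\cup O_2$. Let
$u$ be its harmonic extension. Let $\chi\colon\Sph\to[0,1]$ be continuous, with
$\chi=1$ on $O_1$ and $\chi=0$ on $O_2$. Let $u_j$ be harmonic in $B(o,j)$ with
boundary values $\chi u$, so that $0\le u_j\le u\le1$.

Given $\epsilon>0$, choose $R$ so that $u\le\epsilon$ whenever $r\ge R$ and
$\omega\notin O_1\cup O_2$. Since $\Delta r\ge n-1$, the function $e^{-r}$ is
superharmonic for $r>0$. The maximum principle gives
\[
u-u_j\le\epsilon+e^{R-r}\ \text{ on }[R,j]\times O_1,\qquad
u_j\le\epsilon+e^{R-r}\ \text{ on }[R,j]\times O_2.
\]
A subsequential limit of $(u_j)$ is therefore harmonic with boundary values
$\chi h$. But $\chi h$ is not constant on the fiber, contradicting (iii).
\end{proof}

\section{Construction of isotopies: Irregular points}\label{sec:irr}

We use the following fact twice. For a compact set $K\subset\Sph$ and $l\ge1$, the
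union $K^{(l)}$ of the components of $K$ of diameter at least $1/l$ is compact.
Indeed, Hausdorff limits of continua are continua.

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Let $M$ be any Cartan-Hadamard manifold with $\sect\le-1$. The function $h^*$ is
upper semicontinuous, $h^*\ge h$, and $\sup\abs{h_1^*-h_2^*}\le\sup\abs{h_1-h_2}$.
So for each irregular point $\xi$ there are $h$ in a fixed countable dense subset
of $C(\Sph)$ and rational numbers $c_1,c_2$ with $h(\xi)<c_1<c_2\le h^*(\xi)$. The
compact set $K=\{h\le c_1,\ h^*\ge c_2\}$ consists of irregular points. It suffices
to show that $\{\xi\}$ is not a component of $K$, for then $\xi$ lies in one of the
countably many sets $K^{(l)}$.

Suppose that it is a component. Then $\xi$ has an open neighborhood $O\subset\Sph$
with $\bar O\subset\{h<c_1\}$ and $\partial O\cap K=\emptyset$. Thus $h^*<c_2$ on
$\partial O$. Taking the minimum of finitely many upper functions, we find an upper
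function $w$, a number $c\in(c_1,c_2)$, and $R>0$ such that $w<c$ on
$[R,\infty)\times\partial O$. By \eqref{QL} and $\Delta r\ge1$, the function
$w_0=c+Ce^{-r/\Gamma}$ is a supersolution in $\{r>0\}$ for every $C>0$. Choose $C$
so that $w_0>w$ for $r=R$. Then $w<w_0$ on the boundary of $(R,\infty)\times O$.
Replacing $w$ by $\min\{w,w_0\}$ in this set gives another upper function. Hence
$h^*(\xi)\le c<c_2$, a contradiction.

Conversely, let $I$ be a countable union of compact sets without one-point
components. By the fact above, we can write $I=\bigcup_{i\ge1}K_i$, where $K_i$ is
compact, its components have diameter greater than $2\delta_i>0$, and
$\delta_i\to0$. Let $j\ge i$ and $\xi\in K_i$. The open $1/j$-neighborhood of the
component of $\xi$ is connected. So it contains a path in $\bar B(\xi,\delta_i)$
from $\xi$ to a point $\xi'$ with $d(\xi,\xi')=\delta_i$. There is therefore an
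isotopy that starts and ends at the identity, takes $\xi'$ to $\xi$ at an
intermediate time, and is supported in
\[
B(\xi,2\delta_i)\cap\{\omega\colon d(\omega,K_i)<1/j\}.
\]
Let $\Phi$ be a smooth concatenation of these isotopies, for all $j\ge i$ and all
$\xi$ in a finite $1/j$-net of $K_i$. If $I=\emptyset$, let $\Phi_t=\mathrm{id}$.
Let $M$ be the manifold from the proof of Theorem~\ref{thm:main}.

If $\xi\in K_i$, passing to a limit gives a pair $(\xi,\xi')\in\cR$ with
$d(\xi,\xi')=\delta_i$. Apply \eqref{propagate} to $-w$, where $w$ is an upper
function for $h$. This yields $h^*(\xi)\ge h(\xi')$ for every $h$, so $\xi$ is
irregular.

Now let $\xi\notin I$. For each $i$, all but finitely many of the isotopies
belonging to $K_i$ fix a common neighborhood of $\xi$ pointwise, and none moves a
point by more than $4\delta_i$. Since $\delta_i\to0$, both $\Phi_t(\omega)$ and
$\Phi_t^{-1}(\omega)$ tend to $\xi$ as $t\to\infty$ and $\omega\to\xi$. Given $h$
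and $\epsilon>0$, there is thus a neighborhood $O$ of $\xi$ on which
$h\circ\Phi_t\le h(\xi)+\epsilon$ for large $t$. Choose a smooth $\vp$ with
$\min\vp=\vp(\xi)=h(\xi)+\epsilon$ and $\vp\ge\max h$ outside $O$. Then
$\vp\circ\Phi_t^{-1}\ge h$ for large $t$. By \eqref{wphi}, $w_\vp$ is an upper
function for $h$ with limit $h(\xi)+\epsilon$ at $\xi$. Hence $\xi$ is regular.
\end{proof}

\end{document}
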